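\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}{\sc Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{\sc Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\hd}{\mathbb H^2}
\newcommand{\hn}{\mathbb H^n}
\newcommand{\pain}{\partial_\infty}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Fr}{Fr}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title[A short proof of the asymptotic theorem]
{A short proof of the asymptotic theorem for minimal surfaces in $\hd\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Asymptotic Theorem of Sa Earp and Toubiana:
the asymptotic boundary of a properly immersed minimal surface in $\hd\times\R$
cannot reach a vertical line and turn back within an open slab of width $\pi$.
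The proof applies the second derivative test to one explicit function. It needs
no comparison minimal surface and no strong maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the Asymptotic Theorem of R.~Sa Earp and
E.~Toubiana \cite[Theorem 2.1]{ST}, in its full generality. The theorem concerns
curves of $\pain\hd\times\R$ having a subarc of height less than $\pi$ which
touches a vertical line from one side. It says that such a curve is not the
asymptotic boundary of a properly immersed minimal surface. These subarcs are
now called \emph{thin tails}, and they are a basic obstruction in the asymptotic
Plateau problem, see B.~Kloeckner and R.~Mazzeo \cite{KM} and B.~Coskunuzer
\cite{Co}.

The closest earlier argument, and the simplest one known to us, is the original
one. Sa Earp and Toubiana cut off a component of the surface with a vertical
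plane and find a second vertical plane disjoint from this component. They place
a compact piece of a catenoid behind the second plane, and translate it along a
third geodesic until it first touches the surface. Their proof therefore depends
on the construction of the catenoids of $\hd\times\R$, on the fact that the
heights of the catenoids, given by an elliptic integral, tend to $\pi$, and on
the strong maximum principle for two tangent minimal surfaces. B.~Nelli,
Sa Earp and Toubiana extended the theorem to $\hn\times\R$
\cite[Theorem 4.6]{NST}. Moving pieces of catenoids are also used in \cite{CHR}
and \cite{FMMR}.

Our proof needs none of these three results, and it has no auxiliary planes and
no moving surface. Let $t$ be the height, let $\rho$ be the distance to a
vertical axis and let $k>1$. We consider the function
\[
F=\rho+\frac1k\log\cos kt .
\]
At a critical point of its restriction to a minimal surface, the Laplacian of
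$F$ is exactly $\coth\rho-k$. So $F$ has no local minimum far from the axis. On
the other hand, near a thin tail the intermediate value theorem gives an axis
for which such a minimum exists.

The choice of the axis is our substitute for the translation argument of
\cite{ST}. Taking the trace of an ambient Hessian at an extremum is a classical
device, see for instance L.~Jorge and D.~Koutroufiotis \cite{JK}. The level sets
of $F$ are obtained by rotating the well-known grim reaper curve, and barriers
built from $\log\cos$ are familiar for translating solitons in slabs, see
\cite{BLT}. In a similar spirit, but by a different argument, T.~Colding and
W.~Minicozzi \cite{CM} have recently removed the catenoids from the proof of the
half-space theorem in $\R^3$. No result of these papers is used in our proofs.

\section{The asymptotic theorem}

In this section we prove the theorem and draw two consequences from the proof.

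We use the disk model, and we denote by $d$ the hyperbolic distance. Closures
are taken in the closed disk $\overline{\hd}=\hd\cup\pain\hd$ or in
$\overline{\hd}\times\R$, and $\Pi:\overline{\hd}\times\R\to\overline{\hd}$ is
the vertical projection. A surface $M$ has a finite boundary $\partial M$,
possibly empty, and an asymptotic boundary
$\pain M=\overline M\cap(\pain\hd\times\R)$. Arcs are embedded. As in \cite{ST},
a compact arc \emph{stays on one side} of a vertical line $\{p\}\times\R$ when
its projection misses some open arc of $\pain\hd$ having $p$ as an end point.

\begin{theorem}[Asymptotic Theorem, \cite{ST}]\label{T}
Let $\gamma$ be an arc and $L=\{p\}\times\R$ a vertical line in
$\pain\hd\times\R$. Suppose that $\gamma$ has a compact subarc $\gamma'$ with
the following properties:
\begin{enumerate}
\item $\gamma'$ meets $L$, but the end points of $\gamma'$ are not on $L$;
\item $\gamma'$ stays on one side of $L$;
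\item $\gamma'$ lies in $\pain\hd\times(t_0,t_0+\pi)$ for some $t_0\in\R$.
\end{enumerate}
Then $\gamma$ is not the asymptotic boundary of any properly immersed minimal
surface $M\subset\hd\times\R$, with or without finite boundary, for which
$M\cup\gamma$ is a continuous surface with boundary.
\end{theorem}

\begin{proof}
Suppose that $M$ is such a surface. Near an interior point of $\gamma$ the
boundary of $M\cup\gamma$ consists of $\gamma$ alone, so $\partial M$ does not
accumulate at that point. This is our only use of the continuity hypothesis.
After a vertical translation we have $t_0=-\pi/2$.

By (1), the compact set $K=\gamma'\cap L$ is nonempty and consists of interior
points of $\gamma'$. Hence $K$ has a compact neighborhood $V$ in
$\overline{\hd}\times\R$ such that
\[
V\cap\gamma\subset\gamma',\qquad V\cap\partial M=\emptyset,\qquad
|t|<\pi/2\ \text{ on }V .
\]
Since $V$ is compact, we can fix $k>1$ with $k|t|<\pi/2$ on $V$, and then
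$C,R>0$ such that
\begin{equation}\label{E.const}
-C\leq\frac1k\log\cos kt\leq0\ \text{ on }V,\qquad \coth R<k .
\end{equation}
Let $\Fr V$ be the frontier of $V$ in $\overline{\hd}\times\R$, and set
$A=\Pi(M\cap V)$ and $B=\Pi(M\cap\Fr V)$.

\medskip
\emph{Claim. There is a point $q\in\hd$ with $d(q,A)=R$ and $d(q,B)>R+C$.}
\medskip

Here $d(q,\emptyset)=+\infty$. Recall that if $x\in\pain\hd$ is not in the
closure of a set $X\subset\hd$, then $d(z,X)\to+\infty$ as $z\to x$, because a
hyperbolic disk of fixed radius shrinks to $x$ when its center tends to $x$.

We have $p\notin\overline B$. Otherwise the compact set $\Fr V$ would contain a
point of $\gamma\cap L$, whereas $V\cap\gamma\cap L=K$ is interior to $V$. So
there is an open Euclidean disk $D$ centered at $p$ such that $d(\cdot,B)>R+C$
on $D\cap\hd$.

Since $V$ is a neighborhood of $K\subset\pain M$, we have $p\in\overline A$.
Thus $d(\cdot,A)$ vanishes somewhere in $D\cap\hd$. Since $V$ is compact, we
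also have $\overline A\cap\pain\hd\subset\Pi(V\cap\gamma)\subset\Pi(\gamma')$.
By (2), the disk $D$ then contains a point of $\pain\hd\setminus\overline A$,
and so $d(\cdot,A)$ is unbounded on $D\cap\hd$. As $D\cap\hd$ is connected, the
continuous function $d(\cdot,A)$ takes the value $R$ there, and the Claim
follows.

\medskip
Let $(\rho,\theta)$ be polar coordinates centered at $q$, so that the metric of
$\hd\times\R$ is $d\rho^2+\sinh^2\!\rho\,d\theta^2+dt^2$. For $k|t|<\pi/2$ we
set
\[
F=\rho+\frac1k\log\cos kt .
\]
On $M\cap V$ we have $\rho-C\leq F\leq\rho$ and $\inf\rho=R$. Since $M$ is
proper, the sets $M\cap V\cap\{\rho\leq c\}$ are compact. Hence $F$ attains its
minimum over $M\cap V$ at some point $m$, and
\[
R\leq\rho(m)\leq F(m)+C\leq R+C .
\]
The Claim now shows that $m\notin\Fr V$, and $m\notin\partial M$ by the choice
of $V$. Therefore $m$ is an interior local minimum of $F|_M$, and
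$\Delta_MF(m)\geq0$.

Let us compute this Laplacian. In the ambient space,
\[
dF=d\rho-\tan kt\;dt,\qquad
\Hess F=\coth\rho\,(\sinh\rho\;d\theta)^2-\frac{k}{\cos^2kt}\,dt^2 .
\]
As $m$ is a critical point of $F|_M$, the tangent plane of $M$ at $m$ is the
kernel of $dF$. It has the orthonormal basis
\[
e_1=\frac{\partial_\theta}{\sinh\rho},\qquad
e_2=\sin kt\;\partial_\rho+\cos kt\;\partial_t .
\]
Since the mean curvature vanishes, $\Delta_MF$ is the trace of $\Hess F$ on the
tangent plane. Thus, at $m$,
\begin{equation}\label{E.lap}
\Delta_MF=\Hess F(e_1,e_1)+\Hess F(e_2,e_2)=\coth\rho-k .
\end{equation}
This is negative by \eqref{E.const}, because $\rho(m)\geq R$. We have reached a
contradiction.
\end{proof}

The arc $\gamma'$ served only to construct $V$ and to find points of
$\pain\hd\setminus\overline A$ near $p$. The same proof therefore applies to an
arbitrary asymptotic boundary. It also applies in every dimension, compare
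\cite[Theorem 4.6]{NST}.

\begin{corollary}\label{C.open}
Let $M\subset\hn\times\R$, $n\geq2$, be a properly immersed minimal
hypersurface. Let $V\subset\overline{\hn}\times\R$ be a compact set, disjoint
from $\partial M$ and contained in an open horizontal slab of width $\pi/(n-1)$.
If
\[
p\in\Pi(\pain M\cap V)\setminus\Pi(\pain M\cap\Fr V),
\]
then $\Pi(\pain M\cap V)$ is a neighborhood of $p$ in $\pain\hn$.
\end{corollary}

\begin{proof}
Center the slab at $t=0$. Choose $k>n-1$ with $k|t|<\pi/2$ on $V$, choose $R>0$
with $(n-1)\coth R<k$, and define $C$, $A$ and $B$ as before. The hypothesis
gives $p\in\overline A\setminus\overline B$. If the conclusion fails, then every
ball centered at $p$ contains a point of $\pain\hn\setminus\overline A$. These
are the facts from which the Claim was proved, so we again obtain an interior
local minimum $m$ of $F|_M$ with $\rho(m)\geq R$. In \eqref{E.lap} the vector
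$e_1$ is replaced by $n-1$ orthonormal vectors tangent to the horizontal sphere
of radius $\rho$. This gives $\Delta_MF(m)=(n-1)\coth\rho(m)-k<0$, which is
impossible.
\end{proof}

In particular we recover the global nonexistence result in an open slab, see
\cite[Corollary 2.2]{ST}.

\begin{corollary}
Let $S$ be a nonempty compact subset of $\pain\hd\times(-\pi/2,\pi/2)$ with
$\Pi(S)\neq\pain\hd$. Then $S$ is not the asymptotic boundary of a properly
immersed minimal surface without finite boundary.
\end{corollary}

\begin{proof}
Suppose that $S=\pain M$ for such a surface. Choose $h<\pi/2$ with $|t|<h$ on
$S$, and apply Corollary \ref{C.open} to $V=\overline{\hd}\times[-h,h]$. It
shows that $\Pi(S)$ is open. Being also closed and nonempty, $\Pi(S)$ is the
whole circle, contrary to the assumption.
\end{proof}

\begin{remark}
The profile $\rho(t)$ of a catenoid of $\hd\times\R$ satisfies
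$\rho''=(1+\rho'^2)\coth\rho$. Replacing $\coth\rho$ by a constant $k>1$ gives
the elementary equation $\rho''=k(1+\rho'^2)$. Its even solutions generate the
level sets of $F$, and they are defined on an interval of length $\pi/k$. This
explains the choice of $F$ and the appearance of $\pi$. The translation
invariant surfaces described by Sa Earp and Toubiana in
\cite[Proposition 2.1]{ST} show that Theorem \ref{T} is false for every larger
width.
\end{remark}

\end{document}
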